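\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\son}{\mathbf S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\tE}{\widetilde E}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\numberwithin{equation}{section}

\title{Zeta zeros and the global limit of semilocal Sonin spaces}
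\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes, Consani and Moscovici proved that the invariant part of the semilocal Sonin space does not change, as a topological vector space, when finitely many places are added. We extend this to every Dirichlet character, with exact constants, and study the inner product as the primes $p\le x$ are added and $x\to\infty$. If the $L$-function has a zero or a pole to the right of the critical line, the spaces collapse at a power rate. Otherwise they converge, for every value of the cutoff $\lambda$, outside a set of $x$ of finite logarithmic measure. The limit is a Paley--Wiener space for $\lambda<1$. For $\lambda\ge1$, after rescaling by $\log x$, it is a space of sequences on the zeros. When the zeros are simple, the rescaled Sonin projections at $\lambda=1$ tend to Weil's quadratic form divided by the integral of the square of the Dickman function. The same results hold for the Riemann zeta function once its pole is removed.
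\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zeros of a Dirichlet $L$-function lie where the Euler product
\[
L(s,\chi)=\prod_p(1-\chi(p)p^{-s})^{-1}
\]
no longer converges absolutely, and no finite part of this product has a zero. It is thus unclear whether a Hilbert space built from finitely many places can detect them.

The semilocal framework of \cite{C} attaches to a finite set $S\ni\infty$ of places an ad\`ele class space $X_S$ and a Fourier transform $\F_S$ on $L^2(X_S)$. The Sonin space $\son_\lambda(X_S)$ consists of the functions which vanish on $\{|u|<\lambda\}$ together with their Fourier transform. For $S=\{\infty\}$ it is the source of Weil's positivity \cite{CC1}. For general $S$ it was described as a Toeplitz kernel in \cite{CC2}, and it enters the recent work \cite{ACL}. The main theorem of \cite{CCM} (Theorem 2 there) states that its part invariant under the maximal compact group $K_S$ is independent of $S$ as a \emph{hilbertian} space, that is, up to an equivalent norm. On this basis its authors propose the Sonin space as a candidate for Weil cohomology. The theorem gives no control as $S$ grows, and it does not involve the zeros. In this paper we pass to the limit in $S$ and find the zeros there.

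We write $s=\frac12+z$ and $F^\#(z)=\overline{F(-\bar z)}$. We let $H^2$ be the Hardy space of $\re z>0$, with $\|G\|^2=\frac1{2\pi}\int|G(it)|^2dt$. Let $\chi$ be a primitive character of conductor $q$, with $\chi(-1)=(-1)^\kappa$, $\kappa\in\{0,1\}$. Let $\delta=1$ if $q=1$ and $\delta=0$ otherwise. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, put
\begin{gather*}
E_\infty(z)=\varepsilon\, q^{z/2}\,\Gamma_\R(s+\kappa),\qquad E_S(z)=E_\infty(z)\prod_{p\in S}(1-\chi(p)p^{-s})^{-1},\\
L^*(z)=E_\infty(z)L(s,\chi),\qquad \xi(z)=(s(s-1))^\delta L^*(z),
\end{gather*}
where $|\varepsilon|=1$ is chosen so that $\xi^\#=\xi$. For $\lambda>0$ we consider the spaces
\[
\cB_\lambda(E)=\{F\text{ entire}\mid F/E,\ F^\#/E\in\lambda^{-z}H^2\},\qquad \text{with norm }\|F/E\|.
\]
In Section \ref{s2} we remove the hypothesis of $K_S$-invariance from the theorem of \cite{CCM} and compute the exact constants.

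\begin{theorem1}
The space $\son_\lambda(X_S)$ is the orthogonal sum of components $\son_\lambda(X_S)_\chi$, indexed by the primitive characters $\chi$ whose conductor has all its prime factors in $S$.
\begin{enumerate}
\item[(i)] The component $\son_\lambda(X_S)_\chi$ is unitarily isomorphic to $\cB_\lambda(E_S)$.
\item[(ii)] There is a hilbertian isomorphism $\theta$ from the Sonin space of $\R$ of parity $\kappa$ and cutoff $\lambda/\sqrt q$ onto $\son_\lambda(X_S)_\chi$, equal for $q=1$ to the map $\theta_S$ of \cite{CCM}. One has
\[
\|\theta\|=\prod_{p\in S,\ p\nmid q}(1+p^{-1/2}),\qquad \|\theta^{-1}\|=\prod_{p\in S,\ p\nmid q}(1-p^{-1/2})^{-1}.
\]
\end{enumerate}
\end{theorem1}

Both products diverge, so the isomorphisms give no information on the limit. We study instead the reproducing kernels. For $x\ge\max(q,3)$ let $S_x=\{\infty\}\cup\{p\le x\}$ and
\[
E_x=E_{S_x}\,\nu_x^\delta,\qquad \nu_x(z)=s^2\exp\Big(-\int_1^x\frac{1-u^{-1}}{\log u}\,u^{-s}du\Big).
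\]
Thus $E_x=E_{S_x}$ unless $L=\zeta$. In that case $\nu_x$ is a zero-free truncation of the factor $s(s-1)$ which removes the pole. We let $K_{x,\lambda}$ be the reproducing kernel of $\cB_\lambda(E_x)$, and
\[
c(x)=\frac{\psi(x,\chi)-\delta x}{\sqrt x\,\log x},\qquad \psi(x,\chi)=\sum_{n\le x}\Lambda(n)\chi(n).
\]
We write $\mathrm{RH}(\chi)$ for the Riemann hypothesis for $L(s,\chi)$. Under $\mathrm{RH}(\chi)$ we let $i\gamma$, $\gamma\in\cZ\subset\R$, be the distinct zeros of $\xi$ and $m_\gamma$ their multiplicities. Definition \ref{defd} attaches to each zero an explicit constant $d_\gamma>0$. For a simple zero it equals
\[
d=\int_0^\infty\varrho(u)^2du,\qquad \varrho\ \text{the Dickman function}.
\]
For a function $f$ of $y=\log u$ we put
\[
\widehat f(z)=\int_\R f(y)e^{-zy}dy,\qquad Q(f)=\sum_{\gamma\in\cZ}|\widehat f(i\gamma)|^2/d_\gamma .
\]
For $\lambda\ge1$ we let $\cW_\lambda$ be the Hilbert space of the entire functions
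\[
\xi(z)\sum_{\gamma\in\cZ}\frac{b_\gamma}{z-i\gamma},\qquad\text{with square norm }\sum d_\gamma|b_\gamma|^2<\infty,
\]
such that the distribution $\sum b_\gamma e^{i\gamma y}$ vanishes for $|y|<\log\lambda$. The main result, proved in Sections \ref{s3}--\ref{s6}, is the following. Convergence of kernels is locally uniform on $\C^2$.

\begin{theorem2}
Let $\chi$ be a primitive character and $\lambda>0$.
\begin{enumerate}
\item[(i)] Suppose that $L(s,\chi)$ has a zero or a pole in $\re s>\frac12$. On each compact set the kernel of $\cB_\lambda(E_S)$ is $O(x^{-\eta})$ for some $\eta>0$, uniformly over all finite $S\supset S_x$. The projections onto $\son_\lambda(X_S)_\chi$, viewed in $L^2(\R_+^*)$, tend strongly to $0$. If $\mathrm{RH}(\chi)$ fails, the same bound holds for $K_{x,\lambda}$.
\item[(ii)] Let $\lambda<1$. Along a sequence $x\to\infty$ one has
\[
K_{x,\lambda}(z,w)\to\xi(z)\overline{\xi(w)}\;\frac{\lambda^{-z-\bar w}-\lambda^{z+\bar w}}{z+\bar w}
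\]
if and only if $\mathrm{RH}(\chi)$ holds and $c(x)\to0$ along the sequence.
\item[(iii)] Let $\lambda\ge1$ and assume $\mathrm{RH}(\chi)$. Along any sequence $x\to\infty$ with $c(x)\to0$, the kernels $(\log x)K_{x,\lambda}$ converge to the kernel of $\cW_\lambda$, which is not zero. In particular
\[
(\log x)\,K_{x,1}(z,w)\to\xi(z)\overline{\xi(w)}\sum_{\gamma\in\cZ}\frac1{d_\gamma(z-i\gamma)(\bar w+i\gamma)}.
\]
\item[(iv)] Under $\mathrm{RH}(\chi)$ one has $c(x)\to0$ outside a set of finite logarithmic measure. If $E_x$ is replaced by $\tE_x=E_x\exp(-c(x)x^{-z})$, the limits in {\rm(ii)} and {\rm(iii)} hold as $x\to\infty$ with no exceptional set.
\end{enumerate}
\end{theorem2}

By (i), the invariant Sonin spaces of \cite{CCM} collapse unconditionally, so the removal of the pole is necessary. Remark \ref{remzeta} gives their limit after this removal.

Theorem 2 has two consequences in operator terms. Let $\Pi_{x,\lambda}$ be the orthogonal projection of $L^2(\R_+^*)$ onto $\{f\mid E_x\widehat f\in\cB_\lambda(E_x)\}$. For $q>1$ this is the semilocal Sonin projection in the component $\chi$. Let
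\[
A_x(z)=E_x(1)\,(1+z)K_{x,1}(z,1)+\overline{E_x(1)}\,(1-z)K_{x,1}(z,-1).
\]
By de Branges' theory the zeros of $A_x$ are purely imaginary. They give the spectrum of a selfadjoint extension, in the sense of linear relations, of the scaling operator restricted to the space of cutoff $1$.

\begin{theorem3}
Assume $\mathrm{RH}(\chi)$ and let $x\to\infty$ with $c(x)\to0$.
\begin{enumerate}
\item[(i)] For $\lambda<1$, $\Pi_{x,\lambda}$ tends strongly to the projection onto $L^2([\lambda,\lambda^{-1}])$.
\item[(ii)] For $\lambda=e^a\ge1$ and $f\in C_c^\infty(0,\infty)$ in the variable $y$,
\[
(\log x)\,\|\Pi_{x,\lambda}f\|^2\to\inf_{\phi\in C_c^\infty(-a,a)}Q(f-\phi).
\]
If the zeros are simple, the limit for $\lambda=1$ is Weil's quadratic form divided by $d$.
\item[(iii)] $A_x(z)/A_x(1)\to\xi(z)/\xi(1)$ locally uniformly.
\end{enumerate}
Conversely, {\rm(iii)} along any one sequence implies $\mathrm{RH}(\chi)$.
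\end{theorem3}

Several ingredients come from earlier work. Sonin spaces were realized as spaces of entire functions by de Branges \cite{dB}. Burnol \cite{B1,B2} related them to $\zeta$ and to Dirichlet $L$-functions, and our test vectors are built from his functions $\xi\widehat g$ and $\xi/(z-i\gamma)^j$. The local analysis at each zero is in the spirit of his bound in the Nyman--Beurling problem \cite{B3}. Section \ref{s4} uses a version, with a sharp cutoff, of the hybrid product of \cite{GHK}. Formulas of this kind go back to Ramanujan \cite{Ak,Ka}. The condition $c(x)\to0$ is the one which governs the convergence of Euler products on the critical line \cite{Co}, and exceptional sets of finite logarithmic measure occur in that setting in \cite{Sh}.

For simple zeros, $\cW_1$ is up to a constant the de Branges space of $\xi+\xi'$, introduced by Lagarias \cite{La}. Suzuki \cite{Su1} identified it with the Hilbert space of Weil's form. The results closest to Theorem 3 (iii) are those of Gonek \cite{Go} and Suzuki \cite{Su2}. Gonek approximates $\zeta$ by non-analytic functions made from finite Euler products. Suzuki works under RH with Weil's form on a growing interval, and his characteristic functions converge to the product over the \emph{distinct} zeros. Here the spaces are the Sonin spaces, and the limit is $\xi$ with its multiplicities.

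We do not decide which side of the dichotomy holds, and we make no use of the recently announced proof of RH reported in \cite{Su3}. At a multiple zero we do not claim that $1/d_\gamma$ equals the weight $m_\gamma/d$ of Weil's form.

\section{Sonin spaces: semilocal case}\label{s2}

\subsection{Notation}
We write $z=\sigma+it$ and $\br z=2+|z|$. Implied constants may depend on $\chi$ and $\lambda$, but not on $x$ or $S$. The map $f\mapsto\widehat f$ is unitary, and sends the functions supported in $u\ge\lambda$ onto $\lambda^{-z}H^2$. We let $H^2_-=(H^2)^\#$. We use three standard facts.
\begin{itemize}
\item If $G\in\lambda^{-z}H^2$, then $|G(z)|\le\lambda^{-\sigma}(2\sigma)^{-1/2}\|G\|$.
\item A function holomorphic and polynomially bounded on $\sigma\ge0$, with square integrable boundary values, belongs to $H^2$.
\item If $G\in H^2$ and $G(\sigma)=O(\lambda^{-\sigma})$ as $\sigma\to+\infty$, then $G\in\lambda^{-z}H^2$.
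\end{itemize}
Since $\int_1^\infty\frac{1-u^{-1}}{\log u}u^{-s}du=\log\frac s{s-1}$, one has uniformly for $\sigma\ge1$ and $S\supset S_x$
\begin{equation}\label{far}
E_S=L^*\,(1+O(x^{-1/2})),\qquad E_x=\xi\,(1+O(x^{-1/2})),\qquad \tE_x=\xi\,(1+O(x^{-1/2})).
\end{equation}

\subsection{Hilbert spaces of entire functions}
We call $E$ \emph{admissible} if, for $k=0$ or $k=2$, the quotient $E/(s^kE_\infty)$ is holomorphic on $\sigma\ge0$ and bounded there together with its inverse. The functions $E_S$, $E_x$ and $\tE_x$ are admissible.

\begin{lem}\label{basic}
Let $E$ be admissible.
\begin{enumerate}
\item[(i)] The map $G\mapsto EG$ is unitary from $\lambda^{-z}H^2\cap(E^\#/E)\lambda^zH^2_-$ onto $\cB_\lambda(E)$. As a vector space, $\cB_\lambda(E)$ depends on $E$ only through $\chi$ and $k$.
\item[(ii)] Each $F\in\cB_\lambda(E)$ is bounded in $|\sigma|\le1$ by its supremum on $|\sigma|=1$. The unit balls of all the spaces $\cB_\lambda(E_S)$, $\cB_\lambda(E_x)$, $\cB_\lambda(\tE_x)$ form one locally bounded family.
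\item[(iii)] Let $K$ be the kernel of $\cB_\lambda(E)$. If $\re w>0$ and $K(w,w)\ne0$, then $K(\cdot,w)$ has no zero in $\sigma>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $G$ in the intersection, $EG$ extends holomorphically to both half-planes, with the same boundary values locally in $L^2$. It is entire by Morera's theorem. The second assertion holds because an invertible element of $H^\infty$ preserves $\lambda^{-z}H^2$.

(ii) The function $E$ is bounded on $0\le\sigma\le2$, so $|\sigma|^{1/2}|F(z)|$ is bounded on $|\sigma|\le2$. By the mean value inequality on discs, $F$ is bounded on $|\sigma|\le1$, and the Phragm\'en--Lindel\"of principle applies. On $\sigma\ge1$ all the functions $E$ in question are $O(|s^2E_\infty|)$. This bounds $F$ and $F^\#$ there, uniformly over the unit balls.

(iii) If $F(z_0)=0$ with $\re z_0>0$, then $F(z)(z+\bar z_0)/(z-z_0)$ lies in $\cB_\lambda(E)$ and has the same norm. If $F(w)\neq0$, it has a larger modulus at $w$. But $K(\cdot,w)$ maximizes $|F(w)|$ among functions of given norm.
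\end{proof}

The same division shows that $\cB_\lambda(E)$ satisfies the axioms of de Branges.

\subsection{Stability for an arbitrary character}
\begin{proof}[Proof of Theorem 1]
(i) One has $L^2(X_S)\simeq L^2(C_S)$, where $C_S\simeq K_S\times\R_+^*$ is the semilocal id\`ele class group, and $\F_S$ is unitary \cite[\S VII]{C}. The characters $\omega$ of $C_S$ trivial on $\R_+^*$ correspond to the characters $\chi$ of the statement, in such a way that their local factors agree. The Sonin space is stable under $K_S$, so it splits accordingly. On the component $\chi$, the map
\[
\cU_\chi f(z)=\int_{C_S}f(u)\,\bar\omega(u)\,|u|^{\frac12-z}d^*u
\]
is unitary onto $L^2(i\R)$. On the class of a Schwartz--Bruhat function it is Tate's zeta integral. The product over $S$ of the local functional equations \cite{Ta} reads
\[
\cU_{\bar\chi}(\F_Sf)(-z)=\epsilon\,\frac{E_S(z)}{E_S^\#(z)}\,\cU_\chi f(z),\qquad|\epsilon|=1,
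\]
and this extends to $L^2$ by density. The two vanishing conditions therefore say that $\cU_\chi f$ belongs to $\lambda^{-z}H^2$ and to $(E_S^\#/E_S)\lambda^zH^2_-$. Lemma \ref{basic} (i) applies.

(ii) Let $\mu=\lambda/\sqrt q$, and let $\cU f=\sqrt2\int_0^\infty f(u)u^{1/2-z}d^*u$ for $f\in L^2(\R)$ of parity $\kappa$. In the same way, $f\mapsto\Gamma_\R(s+\kappa)\,\cU f$ identifies the Sonin space of $\R$ with $\cB_\mu(\Gamma_\R(s+\kappa))$. This space is $\cB_\lambda(E_\infty)$, which equals $\cB_\lambda(E_S)$ as a vector space. We obtain an isomorphism $\theta$ with
\[
\cU_\chi\theta f=q^{-z/2}\prod_{p\in S}(1-\chi(p)p^{-s})\;\cU f .
\]
This gives the upper bounds for both norms.

To see that they are exact, take $g\in C_c^\infty(\R)$ of parity $\kappa$ and norm $1$, supported in $|u|>\mu$, with $|\cU g(it)|^2$ concentrated as close to $t=0$ as we wish. Put $g_T=|u|^{iT}g$. Let $P$ be the projection onto $L^2(-\mu,\mu)$ and $\widehat P$ its Fourier conjugate. Then $Pg_T=0$, and $\widehat Pg_T\to0$ as $T\to\infty$ by the Riemann--Lebesgue lemma. Since $\|P\widehat P\|<1$, the distance from $g_T$ to the Sonin space tends to $0$. Moreover $\cU g_T(z)=\cU g(z-iT)$. By Kronecker's theorem we can let $T\to\infty$ so that all the numbers $\chi(p)p^{-iT}$, $p\in S$, $p\nmid q$, tend to $-1$, or all tend to $1$. This gives the two lower bounds.
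\end{proof}

\section{Collapse at a zero or a pole}\label{s3}

\begin{proof}[Proof of Theorem 2 (i)]
Let $(E,\Phi)$ be either $(E_S,L^*)$ or $(E_x,\xi)$, and let $z_0$ be a zero or pole of $\Phi$ with $\re z_0>0$. Let $F$ be in the unit ball of $\cB_\lambda(E)$ and $G=F/E$. The function
\[
H=(z-\tfrac12)(F-\Phi G)
\]
is holomorphic in $\sigma>0$. By Lemma \ref{basic} (ii) it is locally bounded there, uniformly in $F$ and $E$. By \eqref{far} it is $O(x^{-1/2})$ on compact subsets of $\sigma>1$. The two constants theorem gives $H(z_0)\ll x^{-\eta_1}$ with $\eta_1>0$. If $z_0$ is a zero, then $z_0\ne\frac12$ and we get $F(z_0)\ll x^{-\eta_1}$. If $z_0=\frac12$ is the pole, we get $G(z_0)\ll x^{-\eta_1}$.

Now take $F=K(\cdot,w)/K(w,w)^{1/2}$, where $|w-2|\le\frac12$ and $K(w,w)\neq0$. By Lemma \ref{basic} (iii), $F$ and $G$ have no zero in $\sigma>0$. Let $M$ be a uniform bound for them on a disc in $\sigma>0$ containing $z_0$ and all these $w$. Harnack's inequality, applied to $\log(M/|F|)$ or to $\log(M/|G|)$, gives
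\[
K(w,w)^{1/2}=|F(w)|\ll x^{-\eta_2},\qquad\eta_2>0 .
\]
Thus the whole unit ball is $O(x^{-\eta_2})$ on $|w-2|\le\frac12$. The three circles theorem extends this, with a smaller exponent, to any compact set.

Finally, let $\Pi$ be the projection onto $\{f\mid E\widehat f\in\cB_\lambda(E)\}$, and let $k_w(u)=u^{-\bar w}1_{u\ge\lambda}$. Then
\begin{equation}\label{proj}
\langle\Pi k_w,k_z\rangle=K(z,w)\big/\big(E(z)\overline{E(w)}\big).
\end{equation}
The $k_w$ with $\re w>1$ span a dense subspace of $L^2([\lambda,\infty))$, and $\Pi$ vanishes on $L^2((0,\lambda])$. Hence $\Pi\to0$ strongly.
\end{proof}

\section{Partial Euler products on the critical line}\label{s4}

In this section and the next we assume $\mathrm{RH}(\chi)$. We write $\ell=\log x$ and $\rho=\frac12+i\gamma$. We use $c(x)\ll\ell$ and the classical estimates
\[
\sum_{|\gamma-t|\le1}m_\gamma\ll\log\br t,\qquad\sum_{|\gamma|\le T}m_\gamma\asymp T\log T\quad(T\to\infty).
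\]

\subsection{The local constants}
Let $J(w)=\int_1^\infty e^{-wv}dv/v$. The function $e^{-J(w)}$ is entire, with a simple zero at $0$. For $\re w\ge0$, $|w|\ge1$, and for real $\tau\ne0$, one has
\begin{equation}\label{J}
J(w)=\frac{e^{-w}}w+O(|w|^{-2}),\qquad|e^{-J(i\tau)}|\ll\min(1,|\tau|),\qquad|\im J(i\tau)|\ll\min(1,|\tau|^{-1}).
\end{equation}

\begin{defn}\label{defd}
For $\gamma\in\cZ$ let $\Omega_\gamma(w)=e^{-m_\gamma J(w)}$. If $\gamma=0$ and $\chi$ is real, multiply this by $\exp(-\frac12\int_1^2e^{-wv}dv/v)$. We put
\[
d_\gamma=\min\Big\{\Big\|\Omega_\gamma(w)\sum_{j=1}^{m_\gamma}\beta_jw^{-j}\Big\|^2\ \Big|\ \beta_j\in\C,\ \beta_1=1\Big\}.
\]
\end{defn}

The Laplace transform of the Dickman function is $e^{-J(w)}/w$ \cite[III.5]{Te}, and a central zero of a real character has even order. Hence $d_\gamma=d$ for every simple zero.

\begin{lem}\label{dbound}
There is a constant $C$ such that $1/m_\gamma\ll d_\gamma\le C^{m_\gamma}$.
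\end{lem}

\begin{proof}
We may assume $\gamma\ne0$. Write $m=m_\gamma$ and $\Omega=\Omega_\gamma$. The upper bound follows from \eqref{J}, taking $\beta_j=0$ for $j\geq2$. Let now $P=\sum\beta_jw^{-j}$ with $\beta_1=1$. The function $\Omega P-(w+1)^{-1}$ is holomorphic and $O(\br w^{-2})$ on $\re w\ge0$. The same holds for $\Omega^\#P-(w-1)^{-1}$ on $\re w\le0$. Both have integral $0$ on the imaginary axis, so
\[
\frac1{2\pi}\int\Omega P\,(1-\Omega^\#/\Omega)(i\tau)\,d\tau=1 .
\]
By \eqref{J}, $\|1-\Omega^\#/\Omega\|^2\ll\int\min(1,m^2/\tau^2)\,d\tau\ll m$. The Cauchy--Schwarz inequality gives the lower bound.
\end{proof}

\subsection{The quotient $\xi/\tE_x$}
We put $Z_x=\xi/\tE_x$ and $v_x=Z_x^\#/Z_x$. For fixed $x$, the function $Z_x$ is holomorphic and polynomially bounded on $\sigma\ge0$.

\begin{prop}\label{hybrid}
\begin{enumerate}
\item[(i)] There is an integer $N$ such that $|Z_x(it)|\ll\br t^N\min(1,\ell|t-\gamma|)$, uniformly in $x$, $t$ and $\gamma\in\cZ$.
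\item[(ii)] One has $\int_T^{T+1}|1-v_x(it)|^2dt\ll\ell^{-1}\log^4\br T$ for all real $T$.
\item[(iii)] As $x\to\infty$, $Z_x(it)\to1$ for $t\notin\cZ\cup\{0\}$. For $\gamma\in\cZ$ and small $r>0$, one has $Z_x(it)=(1+o(1))\,\Omega_\gamma(i\ell(t-\gamma))$ uniformly on $|t-\gamma|\le r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D(u)=\psi(u,\chi)-\delta u$. For $\sigma>1$ the definitions give
\[
\log Z_x=c(x)x^{-z}+\Delta_x+\int_{(x,\infty)}\frac{u^{-s}}{\log u}\,d\big(D(u)+\delta\log u\big),\qquad\Delta_x=-\sum_{p\le x<p^k}\frac{\chi(p)^k}{k\,p^{ks}} .
\]
For $u\ge2$ not a prime power, the explicit formula \cite[\S\S17, 19]{Da} reads
\begin{equation}\label{psi}
D(u)+\delta\log u=-\sum m_\gamma u^\rho/\rho+U(u),\qquad U(u)\ll\log u,\quad U'(u)\ll1/u,
\end{equation}
and the symmetric partial sums are $O(u\log^2u)$. We integrate by parts, insert \eqref{psi}, and integrate each term by parts again. The first boundary term cancels $c(x)x^{-z}$ up to $O(x^{-1/2})$, and we get
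\begin{equation}\label{logZ}
\log Z_x=\Delta_x-\sum_\gamma m_\gamma\Big(J(\ell(z-i\gamma))+\frac{x^{i\gamma-z}}{\rho\,\ell}\Big)+O(x^{-1/2}).
\end{equation}
The error term is holomorphic and uniform on $\sigma\ge0$. For $|z-i\gamma|>1$, the bracket equals
\begin{equation}\label{term}
\frac{x^{i\gamma-z}}\ell\,\frac s{\rho\,(s-\rho)}+O(\ell^{-2}|z-i\gamma|^{-2}).
\end{equation}
So the series converges locally uniformly, and \eqref{logZ} extends to $\sigma\ge0$ off the zeros. Since $\sum_{|\gamma-t|>1}m_\gamma|s|/(|\rho||t-\gamma|)\ll\log^2\br t$, we obtain
\begin{equation}\label{Z}
Z_x(it)=\exp\Big(\Delta_x(it)+O\big(\ell^{-1}\log^2\br t\big)\Big)\prod_{|\gamma-t|\le1}e^{-m_\gamma J(i\ell(t-\gamma))}.
\end{equation}
The terms of $\Delta_x$ with $k\ge3$ contribute $O(x^{-1/10})$. Thus
\begin{equation}\label{Delta}
\Delta_x(it)=-\frac12\sum_{\sqrt x<p\le x}\chi(p)^2p^{-1-2it}+O(x^{-1/10})\ll1 .
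\end{equation}

(i) For $|t|\le2x$ this follows from \eqref{Z} and \eqref{J}, since the product has $O(\log\br t)$ factors counted with multiplicity. Let $|t|>2x$, and let $x'$ vary in $[\lfloor x\rfloor,\lfloor x\rfloor+1)$. The finite Euler product is constant there, so $\log|Z_{x'}(it)|$ varies by $O(\ell)$, which is $O(\log|t|)$. We may therefore average the real part of \eqref{logZ} with respect to $\log x'$.

The zeros with $|\gamma-t|\le1$ are treated as before. Those with $1<|\gamma-t|\le x$ have $|\rho|\gg|s|$ and contribute $O(\log|t|)$, as do the error terms in \eqref{term}. For the others, the average of $x'^{\,i(\gamma-t)}/\log x'$ is $O(x/(\ell|\gamma-t|))$. They contribute
\[
\ll\frac x\ell\sum_{|\gamma-t|>x}\frac{m_\gamma|s|}{|\rho||\gamma-t|^2}\ll\frac x\ell\Big(\frac{\log|t|}x+\frac{\log^2|t|}{|t|}\Big)\ll\log|t| .
\]

(ii) By \eqref{Z} and \eqref{J},
\[
|1-v_x(it)|\ll\sum_{|\gamma-t|\le1}m_\gamma\min\Big(1,\frac1{\ell|t-\gamma|}\Big)+|\Delta_x(it)|+\frac{\log^2\br t}\ell .
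\]
Each minimum has $L^2$ norm $O(\ell^{-1/2})$. Gallagher's inequality \cite{Ga} states that
\[
\int_{-1}^1\Big|\sum a_nn^{-it}\Big|^2dt\ll\int_0^\infty\Big|\sum_{u<n\le eu}a_n\Big|^2\frac{du}u .
\]
Together with \eqref{Delta} and $\sum_{u<p\le eu}1/p\ll1/\log\br u$, it gives $\int_T^{T+1}|\Delta_x|^2dt\ll1/\ell$. Minkowski's inequality gives (ii).

(iii) We apply to \eqref{Delta} the prime number theorem for $\chi^2$ and partial summation. Locally uniformly in $t$, we get $\Delta_x(it)=o(1)$ if $\chi$ is not real, and $\Delta_x(it)=-\frac12\int_1^2e^{-i\ell tv}dv/v+o(1)$ if $\chi$ is real. This integral is $O(1/(\ell|t|))$. In \eqref{Z}, the factors for zeros at a fixed positive distance from $t$ tend to $1$.
\end{proof}

\begin{lem}\label{cramer}
One has $c(x)\to0$ outside a set of finite logarithmic measure.
\end{lem}

\begin{proof}
The series $\sum m_\gamma m_{\gamma'}/(|\rho\rho'|\br{\gamma-\gamma'})$ converges, so \eqref{psi} gives Cram\'er's bound $\int_X^{2X}|D|^2du\ll X^2$. Hence $\int^\infty|c(x)|^2\ell^{1/2}dx/x<\infty$, and the set where $|c(x)|>\ell^{-1/4}$ has finite logarithmic measure.
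\end{proof}

\subsection{Multiplicities}
We use Weil's explicit formula \cite[Theorem 12.13]{MV} in the following form. There is a bounded function $e(t)$ such that, for $\phi\in C_c^\infty(\R)$ and $h(t)=\widehat\phi(it)$,
\begin{multline}\label{weil}
\sum m_\gamma h(\gamma)=\frac1{2\pi}\int h(t)\big(\log\br t+e(t)\big)dt+\delta\big(h(\tfrac i2)+h(-\tfrac i2)\big)\\
-\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\chi(n)\phi(-\log n)+\bar\chi(n)\phi(\log n)\big).
\end{multline}
The next lemma follows by Selberg's moment method; compare \cite{Ro} for $\zeta$.

\begin{lem}\label{mult}
For each $B\ge2$ one has $\sum_{|\gamma|\le T}B^{m_\gamma}\ll_BT\log T$ for $T\geq2$. An entire function of exponential type which vanishes on $\cZ$ is zero.
\end{lem}

\begin{proof}
Fix $\phi\in C_c^\infty(-1,1)$ with $h\ge0$ on $\R$ and $h\ge1$ on $[-1,1]$. Let $T$ be large, $T\le|t|\le2T$, and let $n(t)$ count the zeros with $|\gamma-t|\le1/\log T$, with multiplicity. For $1\le V\le\log T$, formula \eqref{weil} applied to $h(V(\cdot-t))$ gives
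\[
n(t)\le A\frac{\log T}V+|P_V(t)|,\qquad P_V(t)=\sum_{p\le e^V}a_pp^{-\frac12-it},\quad a_p\ll\frac{\log p}V .
\]
We enlarge the constant $A\geq1$ so that also $n(t)\le A\log T$.

For an integer $m$ with $2A\le m\le A\log T$, take $V=2A(\log T)/m$ and $k=\lfloor m/2A\rfloor$. If $n(t)=m$, then $|P_V(t)|\ge m/2$. The polynomial $P_V^k$ has length at most $T$, and $\sum|a_p|^2/p\ll1$. The mean value theorem for Dirichlet polynomials gives $\int|P_V|^{2k}dt\ll T\,k!\,C^k$. So the set $\{n(t)=m\}$ has measure $O(T(C'/m)^k)$, and $\int B^{n(t)}dt\ll_BT$. Since $B\geq2$,
\[
\frac2{\log T}\sum_{T+1\le|\gamma|\le2T-1}B^{m_\gamma}\le\int_{T\le|t|\le2T}B^{n(t)}dt,
\]
and the first assertion follows. By the Cauchy--Schwarz inequality, $\cZ\cap[-T,T]$ then has $\gg T\log T$ elements for large $T$. Jensen's formula gives the second assertion.
\end{proof}

\section{The limit spaces}\label{s5}

Let $\fh$ be the space of sequences $(b_\gamma)$ with $\sum d_\gamma|b_\gamma|^2<\infty$. For the pairing $\sum b_\gamma\overline{f_\gamma}$, its dual $\fh'$ has square norm $\sum|f_\gamma|^2/d_\gamma$. A test function $\phi$ defines the element $(\widehat\phi(i\gamma))$ of $\fh'$, of square norm $Q(\phi)$. For $\lambda=e^a\ge1$, let $\fh_\lambda\subset\fh$ be the annihilator of $C_c^\infty(-a,a)$. With
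\[
R_b(z)=\sum\frac{b_\gamma}{z-i\gamma},\qquad g_b(y)=\sum b_\gamma e^{i\gamma y},
\]
one has $\cW_\lambda=\{\xi R_b\mid b\in\fh_\lambda\}$. By Lemma \ref{dbound}, the series $\xi R_b$ converges to an entire function of finite order, evaluations are continuous on $\cW_\lambda$, and
\begin{equation}\label{Rb}
|R_b(z)|^2\ll\|b\|_\fh^2\,|\sigma|^{-1}\log\br z\qquad(|\sigma|\ge1).
\end{equation}
To treat every value of $\lambda$ we need to know that $\fh_\lambda$ has no jump as $\lambda$ varies. This rests on the following sampling inequality.

\begin{lem}\label{sampling}
For $\phi\in C_c^\infty(-A,A)$ and $Y\ge2$ one has
\[
I_Y(\phi):=\int|\widehat\phi(it)|\min(1,Y^2/t^2)\,dt\ll_A\Big(\frac Y{\log Y}\Big)^{1/2}Q(\phi)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $h(t)=\widehat\phi(it)$. Let $k$ be the transform of a fixed even test function equal to $1$ on $[-A,A]$, so that $h=\frac1{2\pi}h*k$. For complex $t$ this identity gives
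\begin{equation}\label{type}
|h(t)|\ll_AI_2(\phi)\,\br t^2e^{C_A|\im t|}.
\end{equation}
We apply \eqref{weil} to $h(\cdot)k(t-\cdot)$ for real $t$. It is the transform of a function supported in a fixed interval, so the terms from the poles and the primes can be absorbed in the bounded function $e$. Since $|\log\br u-\log\br t|\le\br{t-u}$, we get
\[
|h(t)|\log\br t\ll_A\sum m_\gamma|h(\gamma)||k(t-\gamma)|+\int|h(u)||k(t-u)|\br{t-u}\,du .
\]
The weight $W(t)=\min(1,Y^2/t^2)/\log\br t$ satisfies $W(t)\ll W(u)\br{t-u}^3$, uniformly in $Y$. Integrating against it gives
\[
I_Y(\phi)\ll_A\sum m_\gamma|h(\gamma)|W(\gamma)+\int|h|\,W\,dt .
\]
For $T_0=T_0(A)$ large, the part $|t|>T_0$ of the last integral can be absorbed on the left. Lemmas \ref{dbound} and \ref{mult} give $\sum m_\gamma^2d_\gamma W(\gamma)^2\ll Y/\log Y$. Hence
\[
I_Y(\phi)\ll_A(Y/\log Y)^{1/2}Q(\phi)^{1/2}+\int_{-T_0}^{T_0}|h|\,dt .
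\]
It remains to bound the last term by a multiple of $Q(\phi)^{1/2}$. If this fails, there are $\phi_n$ with $\int_{-T_0}^{T_0}|h_n|=1$ and $Q(\phi_n)\to0$. Then $I_2(\phi_n)$ is bounded. By \eqref{type}, a subsequence of $h_n$ converges locally uniformly to a nonzero function of exponential type vanishing on $\cZ$. This contradicts Lemma \ref{mult}.
\end{proof}

\begin{prop}\label{dense}
Let $\lambda=e^a\ge1$.
\begin{enumerate}
\item[(i)] The rapidly decreasing sequences $b$ such that $g_b$ vanishes near $[-a,a]$ are dense in $\fh_\lambda$.
\item[(ii)] Evaluations at finitely many distinct points off the imaginary axis are linearly independent on $\cW_\lambda$. In particular $\cW_\lambda\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix a real even $\eta\in C_c^\infty(-1,1)$ of integral $1$. Put $\eta_Y(y)=Y\eta(Yy)$ and $k_Y(t)=\widehat\eta(it/Y)$. If $b\in\fh_{\lambda'}$ with $\lambda'>\lambda$, the sequences $(b_\gamma k_Y(\gamma))$ are of the required kind for large $Y$, and tend to $b$. So it suffices to show that an element $f\in\fh'$ which annihilates every $\fh_{\lambda'}$, $\lambda'>\lambda$, annihilates any given $b\in\fh_\lambda$.

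For each $Y\geq 2$, such an $f$ is a limit in $\fh'$ of test functions $\phi$ supported in $|y|<a+1/Y$. For these,
\[
\sum b_\gamma\,\overline{\widehat\phi(i\gamma)}\,k_Y(\gamma)^2=\int(g_b*\eta_Y)\,\overline{(\phi*\eta_Y)}\,dy .
\]
The integrand vanishes unless $a-1/Y\le|y|\le a+2/Y$, a set of measure at most $6/Y$. The second factor is $O(I_Y(\phi))$. The first is bounded by $\sum|b_\gamma k_Y(\gamma)|$. This sum is $o(\sqrt{Y\log Y})$, by the Cauchy--Schwarz inequality applied to the tail of $b$, because $\sum k_Y(\gamma)^2/d_\gamma\ll Y\log Y$. Using Lemma \ref{sampling} and letting $\phi\to f$, we get
\[
\sum b_\gamma\overline{f_\gamma}\,k_Y(\gamma)^2=\frac1Y\cdot o\big(\sqrt{Y\log Y}\big)\cdot O\big(\sqrt{Y/\log Y}\big)=o(1).
\]
As $Y\to\infty$, the left side tends to $\sum b_\gamma\overline{f_\gamma}$.

(ii) A linear relation gives a rational function, with poles off the real line, whose restriction to $\cZ$ is a limit in $\fh'$ of elements of $C_c^\infty(-a,a)$. By Lemma \ref{sampling} and \eqref{type}, it agrees on $\cZ$ with an entire function of exponential type. After clearing denominators, Lemma \ref{mult} shows that they agree everywhere. So there are no poles, and the relation is trivial.
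\end{proof}

\section{Sonin spaces: global limit}\label{s6}

\subsection{A criterion for convergence}
We use the following elementary form of Mosco convergence.

\begin{lem}\label{mosco}
Let $\cH_x$ and $\cH$ be reproducing kernel Hilbert spaces of entire functions, where $x\to\infty$ along a sequence. Assume the following.
\begin{enumerate}
\item[(A)] Any family $F_x\in\cH_x$ of norms at most $1$ is locally bounded, and its limit points lie in the unit ball of $\cH$.
\item[(B)] For $F$ in a dense subset of $\cH$ and $\epsilon>0$, there are $F_x\in\cH_x$ with $F_x\to F$ pointwise and $\limsup\|F_x\|_{\cH_x}\le\|F\|_\cH+\epsilon$.
\end{enumerate}
Then the kernels of $\cH_x$ converge locally uniformly to the kernel of $\cH$.
\end{lem}

\begin{proof}
Let $\varphi$ be a finite linear combination of evaluations. By (A), the upper limit of its norms on $\cH_x$ is at most its norm on $\cH$. By (B), the lower limit is at least that norm. Polarization gives pointwise convergence of the kernels, and they are locally bounded by (A).
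\end{proof}

The norms of $\cB_\lambda(E_x)$ and $\cB_\lambda(\tE_x)$ differ by a factor between $e^{-|c(x)|}$ and $e^{|c(x)|}$. It therefore suffices to check (A) and (B) for $\tE_x$, under $\mathrm{RH}(\chi)$ and along an arbitrary sequence. With Lemma \ref{cramer}, this proves Theorem 2 (iv) as well.

\subsection{The case $\lambda<1$}
\begin{proof}[Proof of Theorem 2 (ii)]
Assume $\mathrm{RH}(\chi)$. Let $\cH_x=\cB_\lambda(\tE_x)$, and let $\cH$ be the space of the functions $\xi\widehat g$, $g\in L^2([\lambda,\lambda^{-1}])$, with norm $\|g\|$. Its kernel is the stated limit.

(A) Local boundedness is Lemma \ref{basic} (ii). Let $F_x\to F$ along a subsequence. By \eqref{far}, $F_x/\tE_x$ converges weakly in $\lambda^{-z}H^2$ to $F/\xi$, and likewise for $F^\#$. So $F/\xi$ has norm at most $1$ and belongs to $\lambda^{-z}H^2\cap\lambda^zH^2_-$. This says that $F$ is in the unit ball of $\cH$.

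(B) Let $g$ be smooth with compact support in $\lambda<u<\lambda^{-1}$, and $F_x=F=\xi\widehat g$. The functions $\lambda^z\widehat g$ and $\lambda^z\widehat g^{\,\#}$ decrease rapidly on $\sigma\ge0$, so $F\in\cH_x$. Its norm $\|Z_x\widehat g\|$ tends to $\|g\|$ by Proposition \ref{hybrid} (i), (iii) and dominated convergence.

Conversely, suppose that $K_{x,\lambda}$ tends to the kernel $K$ of $\cH$ along a sequence. By Theorem 2 (i), $\mathrm{RH}(\chi)$ holds. Put $G_x=K_{x,\lambda}(\cdot,2)/E_x$ and $G=K(\cdot,2)/\xi$. Then $\|G_x\|^2=K_{x,\lambda}(2,2)\to\|G\|^2$, and $G_x\to G$ on $\sigma>1$. So $G_x\to G$ weakly, hence in norm. On the imaginary axis,
\[
G_x=\frac{K_{x,\lambda}(\cdot,2)}\xi\,Z_x\,\exp(-c(x)x^{-it}),
\]
and the product of the first two factors tends almost everywhere to $G$, which is almost everywhere nonzero. Thus $\re(c(x)x^{-it})\to0$ in measure on $[0,1]$, which forces $c(x)\to0$.
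\end{proof}

\subsection{The case $\lambda\ge1$}
We assume $\mathrm{RH}(\chi)$ and write $\lambda=e^a$. Let $\cH_x$ be $\cB_\lambda(\tE_x)$ with the norm $\ell^{-1/2}\|F/\tE_x\|$, so that the kernel is multiplied by $\ell$. The first lemma bounds $F$ away from the zeros, using only the phase of $Z_x$. The second computes the contribution of one zero to the norm.

\begin{lem}\label{apriori}
For $F$ in the unit ball of $\cH_x$ and $|\sigma|\ge1$, one has
\[
|F(z)/\xi(z)|\ll\lambda^{-|\sigma|}|\sigma|^{-1/2}\log^2\br z .
\]
\end{lem}

\begin{proof}
By symmetry let $\sigma\ge1$. Put $G=\lambda^zF/\tE_x\in H^2$. Then $v_xG=\lambda^zF/\tE_x^\#$ lies in $\lambda^{2z}H^2_-$, which is contained in $H^2_-$. Its Cauchy integral therefore vanishes at $z$, and
\[
G(z)=\frac1{2\pi}\int\frac{G(iu)\,(1-v_x(iu))}{z-iu}\,du .
\]
One has $\|G\|^2\le\ell$. Proposition \ref{hybrid} (ii) gives $\int|1-v_x|^2|z-iu|^{-2}du\ll\log^4\br z/(\ell\sigma)$. We conclude by the Cauchy--Schwarz inequality and \eqref{far}.
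\end{proof}

\begin{lem}\label{local}
Let $\gamma\in\cZ$ and let $r>0$ be small. Suppose that, uniformly on $|z-i\gamma|\le r$,
\begin{equation}\label{pp}
R_x(z)=\sum_{j=1}^{m_\gamma}\beta_{j,x}\,\ell^{1-j}(z-i\gamma)^{-j}+O(1).
\end{equation}
Then
\[
\Big(\frac1{2\pi\ell}\int_{\gamma-r}^{\gamma+r}|Z_xR_x(it)|^2dt\Big)^{1/2}=(1+o(1))\Big\|\Omega_\gamma\sum_j\beta_{j,x}w^{-j}\Big\|+o(1).
\]
\end{lem}

\begin{proof}
The bounded term contributes $O(\ell^{-1/2})$. In the principal part, put $w=\ell(z-i\gamma)$ and use Proposition \ref{hybrid} (iii). The Gram matrix of the functions $\Omega_\gamma w^{-j}$ on $|w|\le r\ell$ tends to their Gram matrix on the whole axis, which is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem 2 (iii)]
We check (A) and (B) with $\cH=\cW_\lambda$, which is nonzero by Proposition \ref{dense} (ii).

(A) Let $\|F_x\|_{\cH_x}\le1$. By Lemmas \ref{apriori} and \ref{basic} (ii), the $F_x$ are locally bounded, and uniformly bounded in $|\sigma|\le1$. Let $F_x\to F$ along a subsequence, and put $R_x=F_x/\xi$, $R=F/\xi$. Note that $F_x/\tE_x=Z_xR_x$.

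Near each $i\gamma$ the function $R_x$ has the form \eqref{pp}, and $\beta_{j,x}\ell^{1-j}$ tends to the corresponding Laurent coefficient of $R$. By Lemma \ref{local} the $\beta_{j,x}$ are bounded. So $R$ has at most a simple pole at $i\gamma$, with residue $b_\gamma=\lim\beta_{1,x}$. Summing the same lemma over finitely many zeros, and using the definition of $d_\gamma$, gives $\sum d_\gamma|b_\gamma|^2\le1$.

The function $R-R_b=(F-\xi R_b)/\xi$ is entire. It has finite order, being a quotient of entire functions of finite order. By Lemma \ref{apriori} and \eqref{Rb}, it is polynomially bounded on $|\sigma|\ge1$ and tends to $0$ along the real axis. By the Phragm\'en--Lindel\"of principle it is a polynomial, hence zero. Thus $F=\xi R_b$.

Finally let $\phi\in C_c^\infty(-a,a)$. For $\sigma\ge1$, termwise integration gives
\[
\sum b_\gamma\overline{\widehat\phi(i\gamma)}=\frac1{2\pi i}\Big(\int_{(\sigma)}-\int_{(-\sigma)}\Big)R_b(z)\,\widehat\phi^{\,\#}(z)\,dz .
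\]
On these lines $\widehat\phi^{\,\#}\ll e^{a'\sigma}\br z^{-3}$ for some $a'<a$. By Lemma \ref{apriori} the right side tends to $0$ as $\sigma\to\infty$. So $b\in\fh_\lambda$.

(B) Let $b$ be as in Proposition \ref{dense} (i), and $F=\xi R_b$. Since $g_b$ vanishes near $0$, all the moments $\sum b_\gamma\gamma^k$ vanish. With $N$ as in Proposition \ref{hybrid} (i), it follows that
\begin{equation}\label{exp}
F/\tE_x=Z_xR_b=\sum b_\gamma(1+i\gamma)^NG_\gamma,\qquad G_\gamma=\frac{Z_x}{(1+z)^N(z-i\gamma)} .
\end{equation}
That proposition shows that $G_\gamma\in H^2$ and $\|G_\gamma\|^2\ll\ell$, uniformly in $\gamma$. So $F/\tE_x\in H^2$. For $\sigma\geq1$ one has $R_b(\sigma)=\int_a^\infty g_b(y)e^{-\sigma y}dy\ll\lambda^{-\sigma}$, so that $F/\tE_x\in\lambda^{-z}H^2$. The same applies to $F^\#=-\xi R_{\bar b}$. Hence $F\in\cH_x$.

We now correct $F$ at the multiple zeros. Take $T$ with $\pm T\notin\cZ$, and let $(\beta_{\gamma,j})_j$ be the minimizer in Definition \ref{defd}. Put
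\[
F_x=FM_x,\qquad M_x=1+\sum_{|\gamma|<T}\ \sum_{j=2}^{m_\gamma}\beta_{\gamma,j}\,\big(\ell(z-i\gamma)\big)^{1-j}.
\]
Since $F$ vanishes to order at least $m_\gamma-1$ at $i\gamma$, one has $F_x\in\cH_x$ and $F_x\to F$ pointwise. For $|\gamma|<T$, the function $R_bM_x$ has the form \eqref{pp} near $i\gamma$, with $\beta_{j,x}\to b_\gamma\beta_{\gamma,j}$. On the rest of $[-T,T]$ the function $Z_xR_bM_x$ is uniformly bounded. Lemma \ref{local} gives
\[
\frac1{2\pi\ell}\int_{-T}^T|Z_xR_bM_x|^2dt\to\sum_{|\gamma|<T}d_\gamma|b_\gamma|^2 .
\]
On $|t|>T$ one has $M_x\to1$ uniformly, and the terms of \eqref{exp} with $|\gamma|<T$ have bounded $L^2$ norm. Therefore
\[
\limsup\|F_x\|_{\cH_x}\le\|b\|_\fh+C\sum_{|\gamma|>T}|b_\gamma|\br\gamma^N .
\]
The last sum is as small as we wish when $T$ is large.
\end{proof}

\subsection{Link with Weil's form and the scaling operator}
\begin{proof}[Proof of Theorem 3]
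(i) By \eqref{proj}, \eqref{far} and Theorem 2 (ii), $\Pi_{x,\lambda}$ converges weakly to the stated projection. Weak convergence of projections to a projection is strong.

(ii) The number $\|\Pi_{x,\lambda}f\|$ is the norm on $\cB_\lambda(E_x)$ of the functional
\[
F\mapsto\langle F/E_x,\widehat f\,\rangle=\frac1{2\pi i}\int_{(1)}\frac F{E_x}\,\widehat f^{\,\#}dz .
\]
Its square is a double integral of $K_{x,\lambda}(z,w)/(E_x(z)\overline{E_x(w)})$ against rapidly decreasing functions. After multiplication by $\ell$, Lemma \ref{apriori} allows dominated convergence. By Theorem 2 (iii), the limit is the square norm on $\fh_\lambda$ of
\[
b\mapsto\frac1{2\pi i}\int_{(1)}R_b\,\widehat f^{\,\#}dz=\sum b_\gamma\overline{\widehat f(i\gamma)} .
\]
Here we moved the contour to the left in each term, using that $f$ is supported in $y>0$. By duality, this norm is the distance in $\fh'$ from $f$ to $C_c^\infty(-a,a)$.

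(iii) One has
\[
\frac{1+z}{(z-i\gamma)(1+i\gamma)}+\frac{1-z}{(z-i\gamma)(-1+i\gamma)}=\frac2{1+\gamma^2},\qquad\overline{\xi(-1)}=\xi(1).
\]
So Theorem 2 (iii) gives
\[
\ell A_x(z)\to\xi(z)\cdot2|\xi(1)|^2\sum_\gamma\frac1{d_\gamma(1+\gamma^2)},
\]
and the constant is positive.

For the converse, put $\mathcal E(z)=(1+z)K_{x,1}(z,1)$. Then $A_x=E_x(1)\mathcal E+\overline{E_x(1)}\mathcal E^\#$. The space $\cB_1(E_x)$ is a nonzero de Branges space, so $|\mathcal E^\#|<|\mathcal E|$ on $\sigma>0$ \cite[proof of Theorem 23]{dB}. The zeros of $A_x$ are thus purely imaginary, with no hypothesis on $\chi$. By Hurwitz's theorem, so are those of any nonzero limit.
\end{proof}

\begin{rem}\label{remzeta}
\rm Let $q=1$. Since $(s-1)/s$ is a Blaschke factor, multiplication by $s(s-1)$ maps the space $\cB_\lambda(E_{S_x})$ of \cite{CCM} onto the subspace of $\cB_\lambda(E_x)$ of functions vanishing at $z=\pm\frac12$. The kernel of this subspace is the Schur complement of $K_{x,\lambda}$ at these two points. In the limit spaces the two evaluations are independent: this is clear for $\lambda<1$, and is Proposition \ref{dense} (ii) for $\lambda\ge1$. So the limits in Theorem 2 (ii), (iii) pass to the Sonin space of \cite{CCM}, endowed with the norm $\|s(s-1)F/E_x\|$. The limit spaces are those of Theorem 2, cut down by the two vanishing conditions at $\pm\frac12$ familiar from Weil's criterion.
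\end{rem}

\end{document}
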